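# The third homology of SL₂(ℚ), Suslin's question, and valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $H_3(\mathrm{SL}_2(\mathbb Q),\mathbb Z)\cong\mathbb Z/24\oplus\bigoplus_p\mathbb Z/(p+1)$, and we compute $H_3(\mathrm{SL}_2(\mathbb Z[1/n!]),\mathbb Z)$ for all $n\ge2$. We deduce that Suslin's question on the coinvariants of $H_3(\mathrm{SL}_2(F),\mathbb Z)$ has a negative answer. After inverting 2, we describe $H_3(\mathrm{SL}_2(F))$ for every infinite field $F$ in terms of $K_3^{\rm ind}(F)$ and the valuations of $F$.

## 1. Introduction

Homology has integer coefficients unless stated otherwise. For an infinite field $F$, conjugation by $\mathrm{GL}_2(F)$ gives an action of $F^\times/F^{\times2}$ on $H_3(\mathrm{SL}_2(F))$. We write $\langle a\rangle$ for the action of $a$. There is a natural invariant map
$$\kappa:H_3(\mathrm{SL}_2(F))\to K_3^{\rm ind}(F).$$

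### Previous results

Sah's 1989 paper [Sa] records two problems.

**Lichtenbaum's problem** [Sa, pp. 307–308] is to determine $H_3(\mathrm{SL}_2(\mathbb Q))$. Hutchinson showed that this group is not finitely generated [H1] and computed it after inverting 2 [H3]. In [H3, Remarks 1.1–1.3] he asked about integral coefficients, global fields and $\mathbb C(x)$. Results after inverting 2 are also known for complete discretely valued fields [H3] and norm-Euclidean imaginary quadratic fields [C].

For $\mathrm{SL}_2(\mathbb Z[1/m])$, the integral $H_3$ was known for prime $m$ [AN] and, by computer, for small $m$ [BE]. The Bloch groups of rings of [CH, H4] give a framework for such calculations. Recent integral exact sequences are in [T].

**Suslin's question** [Sa, Question 4.4] asks whether $\kappa$ induces an isomorphism $H_3(\mathrm{SL}_2(F))_{F^\times}\to K_3^{\rm ind}(F)$. This map is surjective [HT] and becomes bijective after inverting 2 [M]. See [MT] for a recent statement of the question.

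### New results

Put $\Gamma_n=\mathrm{SL}_2(\mathbb Z[1/n!])$. Recall that $K_3^{\rm ind}(\mathbb Q)\cong\mathbb Z/24$ [LS]. In §5 we define a residue map $\rho_p:H_3(\mathrm{SL}_2(\mathbb Q))\to\mathbb Z/(p+1)$ for each prime $p$.

**Theorem A.** *The maps $\kappa$ and $\rho_p$ give isomorphisms*
$$H_3(\Gamma_n)\cong\mathbb Z/24\oplus\bigoplus_{p\le n}\mathbb Z/(p+1)\quad(n\ge2),\qquad H_3(\mathrm{SL}_2(\mathbb Q))\cong\mathbb Z/24\oplus\bigoplus_p\mathbb Z/(p+1).$$

**Theorem B.** *An element $a\in\mathbb Q^\times$ acts on the summand $\mathbb Z/(p+1)$ of $\ker\kappa$ by $(-1)^{v_p(a)}$, and*
$$H_3(\mathrm{SL}_2(\mathbb Q))_{\mathbb Q^\times}\cong K_3^{\rm ind}(\mathbb Q)\oplus\bigoplus_{p\equiv\pm1\ (\mathrm{mod}\ 8)}\mathbb Z/2.$$
*In particular, Suslin's question has a negative answer.*

For a general field, put $\mathcal H(F)=H_3(\mathrm{SL}_2(F),\mathbb Z[\frac12])$. For a character $\chi:F^\times\to\{\pm1\}$ and a module $M$, let $M_\chi$ be the largest quotient of $M$ on which $F^\times$ acts through $\chi$. On $\mathbb Z[\frac12][F^\times/F^{\times2}]$-modules these functors are exact, and together they detect injectivity and surjectivity [H3, Proposition 2.9]. By [M], $\mathcal H(F)_1=K_3^{\rm ind}(F)[\frac12]$. We compute all the other $\mathcal H(F)_\chi$.

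Let $\mathcal P(k)$ be the pre-Bloch group of a field $k$, with the conventions of [H3] for $\mathbb F_2$ and $\mathbb F_3$.

**Theorem C.** *Let $F$ be any infinite field and let $\chi\ne1$.*

1. *If $\chi$ is nontrivial on the units of every valuation ring of $F$, then $\mathcal H(F)_\chi=0$.*
2. *Otherwise there is a largest valuation ring on whose units $\chi$ is trivial. If $k_\chi$ is its residue field, then $\mathcal H(F)_\chi\cong\mathcal P(k_\chi)[\frac12]$.*

**Corollary D.** *For every global field $F$ there is an exact sequence*
$$0\to\bigoplus_{v\text{ finite}}\big(\mathbb Z/(q_v+1)\big)[\tfrac12]\to\mathcal H(F)\to K_3^{\rm ind}(F)[\tfrac12]\to0.$$
*Here $q_v$ is the order of the residue field, and $a\in F^\times$ acts on the $v$-summand by $(-1)^{v(a)}$.*

Theorem C also answers Hutchinson's question about $\mathbb C(x)$ negatively (§7). We do not determine the 2-primary part for fields other than $\mathbb Q$.

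The main step towards Theorem A is Proposition 3, a degree-two analogue of the centrality of the congruence kernel. Its proof uses the complex of unimodular rows studied in [CH, H4], but needs only its homology in degrees 0 and 1.

## 2. Standard facts

Fix a prime $p$. Let $G=\mathrm{SL}_2(\mathbb F_p)$, let $B$ be the stabilizer of $\infty\in\mathbb P^1(\mathbb F_p)$, and let $N\subset B$ be the group of translations.

**(F1)** For a prime $\ell\nmid q$, the group $\mathrm{SL}_2(\mathbb F_q)$ has $\ell$-periodic cohomology of period dividing 4 (see [Br, VI.9]). So for every subgroup $L$, we have $H_2(L)_{(\ell)}=0$, and $H_3(L)_{(\ell)}$ is cyclic of order the $\ell$-part of $|L|$. Inclusions of subgroups are injective on $H_3(-)_{(\ell)}$.

Thus $D_p=H_3(G,\mathbb Z[1/p])$ is cyclic of order $p^2-1$, and the image $T_p$ of the homology of $B$ has order $p-1$. Put
$$C_p=D_p/T_p\cong\mathbb Z/(p+1).$$
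Conjugation by $\mathrm{GL}_2(\mathbb F_p)$ is trivial on $D_p$, since it becomes inner in $\mathrm{SL}_2(\mathbb F_{p^2})$.

**(F2)** Let $\mathrm{St}=\ker(\mathbb Z[\mathbb P^1(\mathbb F_p)]\to\mathbb Z)$. Its coinvariants $\mathrm{St}_G$ vanish. Its restriction to $B$ is the permutation module $\mathbb Z[\mathbb F_p]$. Hence it is free over $N$, and projective over $G$ after localizing at $p$. With (F1), this gives
$$H_2(G,\mathrm{St})=H_3(G,B;\mathbb Z)=C_p.$$

**(F3)** [Se, II.1.4] Let $A\subset\mathbb Z_{(p)}$ be a subring and put $w=\begin{pmatrix}0&-1\\p&0\end{pmatrix}$. Then $\mathrm{SL}_2(A[1/p])$ is the amalgam of $\mathrm{SL}_2(A)$ and $w\,\mathrm{SL}_2(A)w^{-1}$ along their intersection, which is the preimage of $B$.

**(F4)** We have $H_2(\Gamma_2)\cong\mathbb Z$ and $H_3(\Gamma_2)\cong\mathbb Z/24\oplus\mathbb Z/3$, by [AN, §3] and universal coefficients. For $n\ge3$, the map $H_2(\Gamma_n)\to H_2(\mathrm{SL}_2(\mathbb Q))$ is injective [H2]. Finite-index subgroups of $\Gamma_n$ have finitely generated homology [BS].

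**(F5)** The map $\kappa$ is injective on $H_3$ of any finite cyclic subgroup of $\mathrm{SL}_2(\mathbb Q)$. This follows from the Bloch–Wigner theorem over $\mathbb C$ [DS, Sa].

## 3. Two lemmas on ℤ[1/(p−1)!]

In §§3–4, $p$ is an odd prime, $A=\mathbb Z[1/(p-1)!]$ and $\Gamma=\mathrm{SL}_2(A)$. Put
$$\Gamma(p)=\ker(\Gamma\to G),\qquad U=\ker(A^\times\to\mathbb F_p^\times).$$
Both reduction maps are surjective.

For $0<t<p$, put $u_t=(t-p)/t\in U$. We regard the index as an element of $\mathbb F_p^\times$, so that $u_{-t}=u_t^{-1}$. The first lemma is in the spirit of Tate's calculation of $K_2(\mathbb Q)$.

**Lemma 1.** *The elements $u_t$ generate $U$.*

*Proof.* Let $U_0$ be the subgroup they generate. Lifting a residue to any integer of absolute value less than $p$ gives a well-defined section $s:\mathbb F_p^\times\to A^\times/U_0$. We prove $s(qa)=s(q)s(a)$ by induction on $1\le q<p$.

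For $q\ge2$, Dirichlet's approximation theorem gives $1\le m<q$ and an integer $r\equiv ma\pmod p$ with $|r|\le p/q$. Then $0<|qr|<p$, so
$$s(m)s(qa)=s(qr)=s(q)s(r)=s(q)s(m)s(a).$$
Thus $s$ is a homomorphism. Its image contains $-1$ and all primes below $p$, so it is onto. Hence $U=U_0$. ∎

Let $X_s$ be the set of $(s+1)$-tuples of points of $\mathbb P^1(A)=\mathbb P^1(\mathbb Q)$ any two of which are represented by a basis of $A^2$. Give $\mathbb Z[X_\bullet]$ the usual boundary $\partial$. The next lemma also follows from work of Morita and Hutchinson (see [T, §2]).

**Lemma 2.** *The sequence $\mathbb Z[X_2]\to\mathbb Z[X_1]\to\mathbb Z[X_0]\to\mathbb Z\to0$ is exact.*

*Proof.* Put $Z=\mathbb Z[X_1]/\partial\mathbb Z[X_2]$. Every edge lies in a triangle, and adding the boundaries of $(a,b,c)$ and $(b,a,c)$ gives $(a,b)=-(b,a)$ in $Z$.

Let $\Lambda$ be a $\mathbb Z$-lattice whose $A$-span is $A^2$. Let $d_\Lambda(a,b)$ be the index in $\Lambda$ of the span of primitive vectors on the lines $a$ and $b$. The Farey triangulation, whose edges are given by $d_\Lambda=1$, is contractible. So $\partial$ maps $Z$ onto the degree-zero part of $\mathbb Z[X_0]$. There is also a homomorphism $\gamma_\Lambda$ in the opposite direction with
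$$\gamma_\Lambda(b-a)=(a,b)\quad\text{whenever }d_\Lambda(a,b)=1.$$

This formula extends by induction to all pairs with $d_\Lambda(a,b)<p$. Indeed, if $d_\Lambda(a,b)>1$, take a lattice point in the interior of the parallelogram spanned by the two primitive vectors. Its line $c$ satisfies $0<d_\Lambda(a,c),d_\Lambda(c,b)<d_\Lambda(a,b)$, so $(a,c,b)\in X_2$.

Consequently $\gamma_\Lambda=\gamma_{\Lambda'}$ whenever $\Lambda'\subset\Lambda$ has prime index less than $p$. Such inclusions connect all the lattices in question, so $\gamma=\gamma_\Lambda$ is independent of $\Lambda$. Every edge is a Farey edge for some $\Lambda$. Hence $\gamma\partial$ is the identity of $Z$. ∎

## 4. The congruence subgroup in degree two

Let $\ell$ be a prime and put $k=\overline{\mathbb F}_\ell$. Call a $k[G]$-module $V$ *negligible* if

- $\ell\ne p$ and $G$ acts trivially on $V$; or
- $\ell=p$ and $\operatorname{Hom}_G(\mathrm{St},V)=0$.

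Negligible modules are closed under submodules, quotients and extensions. For $\ell\ne p$, this holds because $G$ is generated by elements of order $p$. For $\ell=p$, it follows from projectivity. In both cases trivial modules are negligible, and negligible modules satisfy $\operatorname{Hom}_G(\mathrm{St},V)=0$.

**Proposition 3.** *If $(p,\ell)\ne(3,3)$, then $H^i(\Gamma(p),k)$ is negligible for $i\le2$.*

### Step 1. The spectral sequence

Let $\Delta$ be the kernel of the surjection $\mathrm{PGL}_2(A)\to\mathrm{PGL}_2(\mathbb F_p)$. Each element of $\Delta$ has a representative congruent to 1 modulo $p$, unique up to $U$. The determinant gives an exact sequence
$$1\to\Gamma(p)\to\Delta\to U/U^2\to1.$$
By Shapiro's lemma, $H^i(\Gamma(p),k)=H^i(\Delta,\operatorname{Fun}(U/U^2,k))$, compatibly with conjugation by $\Gamma$. The coefficient module is filtered by characters $\chi:U/U^2\to k^\times$. It therefore suffices to treat $H^i(\Delta,k_\chi)$. Note that $\chi\ne1$ forces $\ell$ to be odd.

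By Lemma 2, for $i\le2$ this group embeds in the abutment of the $G$-equivariant spectral sequence
$$E_1^{s,t}=H^t(\Delta,\operatorname{Fun}(X_s,k_\chi)).$$
We show that $E_\infty^{s,t}$ is negligible for $s+t\le2$.

The group $\mathrm{PGL}_2(A)$ is transitive on $X_0$ and $X_1$, and simply transitive on $X_2$. Each element of $X_3$ is uniquely $g(0,\infty,1,x)$ with
$$x\in W=\{x\in A^\times:1-x\in A^\times\}.$$
We call $x$ its cross-ratio.

Let $\bar X_s$ be the set of $(s+1)$-tuples of distinct points of $\mathbb P^1(\mathbb F_p)$. Reduction is surjective on stabilizers, so $X_s/\Delta=\bar X_s$ for $s\le2$. Also $X_3\to\bar X_3$ is onto, because $2,\dots,p-1\in W$.

The stabilizer $\Delta_a$ of a vertex is isomorphic to $pA\rtimes U$. Let $\mu_a:\Delta_a\to U$ be the derivative at the fixed point $a$. On the stabilizer of an edge $(a,b)$, the map $\mu_a$ is an isomorphism and $\mu_b=\mu_a^{-1}$.

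### Step 2. The column $s=0$

Inflation along the maps $\mu_a$ gives a submodule
$$\operatorname{Fun}(\bar X_0,H^t(U,k_\chi))\subset E_1^{0,t}.$$
We have $H^j(pA,k)=0$ for $j\ge2$. So the quotient is coinduced from a $B$-subquotient of $H^{t-1}(U,\operatorname{Hom}(pA,k_\chi))$. It is negligible in each case:

- If $\ell<p$, it vanishes because $A$ is $\ell$-divisible.
- If $\ell>p$, it vanishes because $1-p\in U$ acts on the coefficients by a scalar $\pm(1-p)^{\pm1}\ne1$.
- If $\ell=p\ge5$, then $\operatorname{diag}(r,r^{-1})\in B$ acts by $r^{\pm2}$, which is a nontrivial character. By (F2) and Frobenius reciprocity, the coinduced module receives no nonzero map from $\mathrm{St}$.

If $\chi\ne1$, then $H^*(U,k_\chi)=0$, so the submodule vanishes. If $\chi=1$, an element $(g_a)$ of the submodule is killed by $d_1$ only if $g_a=\iota^*g_b$ for all $a\ne b$, where $\iota$ is inversion on $U$. Such a function is constant. Hence $E_2^{0,t}$ is negligible.

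### Step 3. The case $\chi\ne1$

Here $E_1^{1,t}=0$, so only $E^{2,0}$ remains. Extend $\chi$ to $A^\times/A^{\times2}$, which contains $U/U^2$. An element of $E_1^{2,0}$ has the form
$$g(0,\infty,1)\mapsto\chi(\det g)\,\varphi(\bar g),$$
where $\varphi$ is a function on $\mathrm{PGL}_2(\mathbb F_p)$. We show that if it is a cocycle, then $\varphi$ is $G$-invariant.

For $x\in W$ with $x\equiv-1\pmod p$, the cocycle condition on $g(0,\infty,1,x)$ reads
$$\chi(1-x)\varphi(\bar gm_0)-\chi(x)\chi(1-x)\varphi(\bar gm_1)+\chi(x)\varphi(\bar gm_2)-\varphi(\bar g)=0,$$
where $m_0(z)=(z-2)/z$, $m_1(z)=z/(z-2)$ and $m_2(z)=-z$.

By Lemma 1, some $u=u_t$ has $\chi(u)=-1$. Since $1+u=(2t-p)/t$ is a unit, we may take $x=-1,\,-u,\,-1/u$. These give three different pairs $(\chi(x),\chi(1-x))$.

The four possible coefficient vectors form a Hadamard matrix, which is invertible over $k$. A solution of three of the equations is therefore proportional to the fourth row. Thus $\varphi(\bar gm_i)=\pm\varphi(\bar g)$, with signs independent of $\bar g$.

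The commutator of $m_1$ and $m_2$ is a nontrivial unipotent element fixing 0, and $m_0$ moves 0. So the $m_i$ generate a group containing $\mathrm{PSL}_2(\mathbb F_p)$. This subgroup has no character of order 2, so $\varphi$ is right-invariant under it. As the subgroup is normal, $\varphi$ is also left-invariant.

### Step 4. The case $\chi=1$: the differential $d_2$

The complex of injective words on $p+1$ letters has no reduced homology below degree $p$ [Fa]. Since $X_3\to\bar X_3$ is onto, it follows that $E_2^{1,0}=E_2^{2,0}=0$. Only $E^{1,1}$ remains.

A class $f\in E_1^{1,1}$ is a family of homomorphisms $f_{ab}:U\to k$, indexed by $(a,b)\in\bar X_1$. The image of $d_1$ contains all families $f_{ab}=g_a+g_b$.

Represent $f$ by a $\Delta$-equivariant family of $k$-torsors $L_{ab}$, for $(a,b)\in X_1$. An element $\delta$ fixing $(a,b)$ acts on $L_{ab}$ by adding $f_{\bar a\bar b}(\mu_a(\delta))$. Since $\Delta$ acts freely on $X_2$, we can choose points $s(a,b;c)\in L_{ab}$ equivariantly for $(a,b,c)\in X_2$.

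Up to sign, $d_2f$ is represented by the coboundary of
$$(a,b,c)\mapsto s(b,c;a)-s(a,c;b)+s(a,b;c).$$
Each edge occurs twice in this coboundary, with opposite signs. It is the $k$-valued function
$$\Theta(a_0,a_1,a_2,a_3)=\sum\big(s(a_i,a_j;a_n)-s(a_i,a_j;a_m)\big),$$
summed over $ijmn=0123,\ 2301,\ 0231,\ 1320,\ 0312,\ 1203$. If the tetrahedron has cross-ratio $x$, these six reorderings have cross-ratios
$$x,\quad x,\quad 1-x^{-1},\quad 1-x^{-1},\quad(1-x)^{-1},\quad(1-x)^{-1}.$$

Compare two tetrahedra $(a,b,c,d)$ and $(a',b',c',d')$ that have the same reduction and have cross-ratios $x$ and $x'$. Their values of $s(a,b;d)-s(a,b;c)$ differ by $f_{\bar a\bar b}(x/x')$. To see this, use $\Delta$ to arrange $(a,b,c)=(a',b',c')$. The element fixing $a,b$ and taking $d'$ to $d$ then lies in $\Delta$ and has $\mu_a=x/x'$.

For $(a_0,\dots,a_3)\in\bar X_3$, write $f_{ij}=f_{a_ia_j}$ and put
$$P=f_{01}+f_{23},\qquad Q=f_{02}+f_{13},\qquad R=f_{03}+f_{12}.$$
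Suppose $d_2f=0$. Then $\Theta$ is the coboundary of a function on $X_2/\Delta=\bar X_2$, so it depends only on the reduction of the tetrahedron. Hence any two lifts $x,x'\in W$ of the cross-ratio satisfy
$$(P-Q)\Big(\frac{x}{x'}\Big)+(Q-R)\Big(\frac{1-x}{1-x'}\Big)=0.\tag{1}$$

Write the cross-ratio as $-\alpha/\beta$, where $\alpha,\beta,\gamma\in\mathbb F_p^\times$ and $\alpha+\beta+\gamma=0$. We claim that
$$(P-Q)(u_\alpha)=(R-P)(u_\beta)=(Q-R)(u_\gamma).\tag{2}$$
After negating all three if necessary, represent $\alpha,\beta,\gamma$ by positive integers with sum $p$. There are then three lifts in $W$:

| $x$ | $1-x$ |
|---|---|
| $-u_\alpha\alpha/\beta$ | $-\gamma/\beta$ |
| $-\alpha/(u_\beta\beta)$ | $-\gamma/(u_\beta\beta)$ |
| $-\alpha/\beta$ | $-u_\gamma\gamma/\beta$ |

Applying (1) to the first lift and each of the other two gives (2).

### Step 5. Solving equation (2)

Let $M=\operatorname{Fun}(\bar X_1,k)$. Let $M_0$ be the subspace of functions $g_a+g_b+c$ with $c$ constant. The differences of $P,Q,R$ vanish on $M_0$. Constants form a trivial module, so it suffices to show that the solutions of (2) in $(M/M_0)\otimes\operatorname{Hom}(U,k)$ form a negligible module.

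By Lemma 1, evaluation on the $u_t$ embeds $\operatorname{Hom}(U,k)$ in
$$V=\{\theta:\mathbb F_p^\times\to k\mid\theta(-t)=-\theta(t)\}.$$
Let $\mathbb F_p^\times$ act on $V$ by $(\alpha\cdot\theta)(t)=\theta(\alpha t)$. Since $(\alpha,\beta,\gamma)$ can be rescaled, (2) becomes
$$\alpha\cdot(P-Q)=\beta\cdot(R-P)=\gamma\cdot(Q-R).$$

These equations make sense in $(M/M_0)\otimes V'$ for any $k[\mathbb F_p^\times]$-module $V'$, and the $G$-module of solutions is a left exact functor of $V'$. The module $V$ is filtered by characters $\omega$ with $\omega(-1)=-1$. We may therefore consider scalar functions $f\in M$, modulo $M_0$, satisfying
$$\omega(\alpha)(P-Q)=\omega(\beta)(R-P)=\omega(\gamma)(Q-R).\tag{3}$$
Put $\eta=\omega^{-1}$.

**Case (i): $\eta(\alpha)+\eta(\beta)+\eta(\gamma)\ne0$ for some triple with $\alpha+\beta+\gamma=0$.**

Put $y=-\alpha/\beta$. The three differences in (3) sum to zero, so $P=Q=R$ on every quadruple of cross-ratio $y$. The hypothesis is symmetric in $\alpha,\beta,\gamma$, so this also holds on every reordering of such a quadruple. Interchanging the first two points shows that $f_{ab}=f_{ba}$.

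Put $h(b,c)=f_{\infty b}+f_{\infty c}-f_{bc}$. For every affine map $g$ of $\mathbb F_p$, we obtain
$$h(g0,g1)=h(g1,g0)=h(g0,gy).$$
So $g\mapsto h(g0,g1)$ is right-invariant under $z\mapsto1-z$ and $z\mapsto yz$. Their commutator generates the normal subgroup of translations. Thus $h$ is translation-invariant.

It follows that for $n\in N$, the function $f'=nf-f$ satisfies $f'_{bc}=f'_{\infty b}+f'_{\infty c}$, and so lies in $M_0$. Hence $N$ acts trivially on the module of solutions. So does its normal closure $G$.

**Case (ii): all these sums vanish.**

Then $\eta(n)=n$ for $1\le n\le p-1$, by induction. Since $\eta(-1)=-1$, this forces $\ell=p$.

By projectivity, a map from $\mathrm{St}$ to the module of solutions lifts to $M$. The module $\mathrm{St}\otimes k$ is generated by the $N$-invariant vector $\sum_{a\in\mathbb F_p}(a)$. So it suffices to show that every $N$-invariant solution $f\in M$ lies in $M_0$.

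Write $f_{\infty b}=e_1$, $f_{b\infty}=e_2$ and $f_{bc}=\psi(c-b)$. On the quadruple $(\infty,0,c,d)$ we can take $(\alpha,\beta,\gamma)=(c,-d,d-c)$. Then (3) gives
$$d\,\psi(d)=c\,\psi(c)+(d-c)\,\psi(d-c).$$
Taking $c=1$ and inducting on $d$ shows that $\psi$ is constant. On $(0,\infty,c,d)$ we now have $Q=R$, hence $P=Q$, hence $e_1=e_2$. Therefore $f\in M_0$.

This proves Proposition 3. ∎

**Corollary 4.** *For every odd prime $p$, the map $H_2(\Gamma,\mathrm{St})\to H_2(G,\mathrm{St})=C_p$ is an isomorphism.*

*Proof.* Localize at a prime $\ell$, and suppose first that $(p,\ell)\ne(3,3)$. Consider the spectral sequence
$$E^2_{s,t}=H_s(G,H_t(\Gamma(p))\otimes\mathrm{St})\Rightarrow H_{s+t}(\Gamma,\mathrm{St}).$$
For $t\le2$, Proposition 3 gives
$$\operatorname{Hom}(E^2_{0,t},k)=\operatorname{Hom}_G\big(\mathrm{St},\operatorname{Hom}(H_t(\Gamma(p)),k)\big)=0.$$
By finite generation, $E^2_{0,1}$ and $E^2_{0,2}$ vanish at $\ell$. It remains to show that $E^2_{1,1}$ does.

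For $\ell=p$, this holds because $\mathrm{St}$ is free over the Sylow subgroup $N$. For $\ell\ne p$, use the exact sequence
$$H^1(\Gamma,k)\to H^1(\Gamma(p),k)^G\to H^2(G,k).$$
The group $\Gamma$ is generated by elementary matrices. Conjugating them by $\operatorname{diag}(2,\frac12)$ shows that $\Gamma^{\rm ab}$ is a quotient of $(A/3A)^2$, and hence is a $p$-group. Together with (F1), this shows that the outer terms vanish. Proposition 3 then gives $H^1(\Gamma(p),k)=0$, so $H_1(\Gamma(p))_{(\ell)}=0$.

Now let $p=\ell=3$. The group $H_2(\Gamma,\mathrm{St})$ is finite, by the case $\ell=2$. We must show that it has no 3-torsion.

By (F3), $\Gamma$ is an amalgam of two copies of $\mathrm{SL}_2(\mathbb Z)=\mathbb Z/4*_{\mathbb Z/2}\mathbb Z/6$ along $\Gamma_0(2)$. The module $\mathrm{St}$ is free over their subgroups of order 3, so $H_2(-,\mathrm{St})_{(3)}$ vanishes for both copies. Thus $H_2(\Gamma,\mathrm{St})_{(3)}$ embeds in $H_1(\Gamma_0(2),\mathrm{St})_{(3)}$. The level 4 congruence subgroup of $\mathrm{SL}_2(\mathbb Z)$ is free and has index 16 in $\Gamma_0(2)$. By transfer, the last homology group is torsion-free. ∎

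## 5. Proof of Theorem A

Put $H=H_3(\mathrm{SL}_2(\mathbb Q))$.

### The residue maps

Let $p$ be any prime. Put $K=\mathrm{SL}_2(\mathbb Z_{(p)})$, $K'=wKw^{-1}$ and $I=K\cap K'$. Let $K(p)$ be the kernel of reduction modulo $p$, and put $K'(p)=wK(p)w^{-1}$.

By (F3), the classifying space of $\mathrm{SL}_2(\mathbb Q)$ maps to the homotopy pushout $Y$ of the classifying spaces of
$$K/K(p)\longleftarrow I/(K(p)\cap K'(p))\longrightarrow K'/K'(p).$$
The middle group is an extension of $\mathbb F_p^\times$ by a finite $p$-group. The matrix $w$ acts on $\mathbb F_p^\times$ by inversion, hence trivially on its $H_3$. Identify the two outer groups using $w$. Mayer–Vietoris then gives
$$H_3(Y,\mathbb Z[1/p])=(D_p\oplus D_p)/\{(t,-t):t\in T_p\}.$$
If $z\in H$ maps to the class of $(x,y)$, define
$$\rho_p(z)=y\bmod T_p\in C_p,\qquad\sigma_p(z)=x+y\in D_p.$$
On classes coming from $K$, the map $\rho_p$ vanishes and $\sigma_p$ is reduction modulo $p$.

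Conjugation by $w$ interchanges the two coordinates. Conjugation by $\operatorname{diag}(u,1)$, for $u\in\mathbb Z_{(p)}^\times$, fixes both by (F1). Write $\bar\sigma_p$ for $\sigma_p$ modulo $T_p$. Then $\sigma_p$ is $\mathbb Q^\times$-invariant, and
$$\rho_p(\langle u\rangle z)=\rho_p(z),\qquad\rho_p(\langle p\rangle z)=\bar\sigma_p(z)-\rho_p(z).\tag{4}$$

### The case $n=2$

By (F4), $H_3(\Gamma_2)\cong\mathbb Z/8\oplus(\mathbb Z/3)^2$. By (F5), $\kappa$ is nonzero on the class of order 2 coming from $\{\pm1\}$. So $\kappa$ is injective on $\mathbb Z/8$.

Let $c$ be a generator of $H_3$ of a subgroup of order 3 in $\mathrm{SL}_2(\mathbb Z)$. This subgroup injects modulo 2. Thus $\kappa(c)\ne0$, $\rho_2(c)=0$ and $\rho_2(\langle2\rangle c)\ne0$. It follows that $(\kappa,\rho_2)$ is an isomorphism onto $\mathbb Z/24\oplus\mathbb Z/3$.

### The induction

We have $\Gamma_n=\Gamma_{n-1}$ unless $n$ is prime. Let $p$ be an odd prime, and let $\Gamma_0(p)\subset\Gamma_{p-1}$ be the preimage of $B$. Excision in (F3), conjugation by $w$, and Corollary 4 give
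$$H_3(\Gamma_p,\Gamma_{p-1};\mathbb Z)\cong H_3(\Gamma_{p-1},\Gamma_0(p);\mathbb Z)=H_2(\Gamma_{p-1},\mathrm{St})\cong C_p.$$
By naturality of excision, the resulting map $H_3(\Gamma_p)\to C_p$ is $\rho_p$.

The boundary map $C_p\to H_2(\Gamma_{p-1})$ vanishes by (F4). For $p=3$ its target is torsion-free, and for $p\ge5$ its target injects into $H_2(\Gamma_p)$. So the sequence
$$H_3(\Gamma_{p-1})\to H_3(\Gamma_p)\xrightarrow{\ \rho_p\ }C_p\to0$$
is exact. By induction, $\kappa$ and the $\rho_q$ with $q<p$ give a retraction of the first map. This proves the statement for $\Gamma_p$. Passing to the direct limit proves it for $\mathbb Q$. ∎

## 6. Proof of Theorem B

Use Theorem A to write
$$H=(\mathbb Z/24)e\oplus H^0,\qquad H^0=\ker\kappa=\bigoplus_pC_p,$$
where $\rho_p(e)=0$ for all $p$. By (4), $\langle-1\rangle$ acts trivially and $(\langle p\rangle-1)H\subset C_p$. In particular, $\langle p\rangle$ preserves $C_p$.

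The class $e$ comes from $\Gamma_2$, and $12e$ comes from $\{\pm1\}$. By (F1),
$$\text{for odd }p,\text{ the 2-primary component of }\sigma_p(e)\text{ has order }8.\tag{5}$$

**Claim.** *The operator $\langle p\rangle$ acts on $C_p$ by $-1$.*

By [M], the coinvariants of $H^0[\frac12]$ vanish. Hence the odd part of $C_p$ lies in the image of $\langle p\rangle-1$, and $\langle p\rangle$ negates it. The 2-part has order at most 2 unless $p\equiv3\pmod4$.

In that remaining case, identify the 2-part of $D_p\to C_p$ with $\mathbb Z/2^{a+1}\to\mathbb Z/2^a$. Let $z=1\in\mathbb Z/2^a$. Since $2^az=0$, we can write $\sigma_p(z)=2m$. By (4), $\langle p\rangle z=(2m-1)z$. Invariance of $\sigma_p$ gives
$$2m(2m-2)\equiv0\pmod{2^{a+1}}.$$
So $m\equiv0$ or $1\pmod{2^{a-1}}$, and $\langle p\rangle z=\pm z$.

Now $\langle p\rangle$ negates the element $(\langle p\rangle-1)e=\bar\sigma_p(e)\in C_p$. By (5), its 2-primary component has order 4. The sign is therefore negative, which proves the claim.

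By the claim and the invariance of $\sigma_p$, the group $\sigma_p(C_q)$ is killed by 2 for all $p$ and $q$. Every element of $D_p$ killed by 2 lies in $T_p$. Hence $\bar\sigma_p$ vanishes on $H^0$, and (4) gives the stated action on $H^0$.

It follows that
$$H_{\mathbb Q^\times}=\mathbb Z/24\oplus\bigoplus_pC_p\big/\big(2C_p+\mathbb Z\,\bar\sigma_p(e)\big).$$
The term for $p=2$ vanishes. For odd $p$ we have $C_p/2=D_p/2=\mathbb Z/2$. By (5), $\sigma_p(e)$ lies in $2D_p$ exactly when $16\mid p^2-1$, that is, when $p\equiv\pm1\pmod8$. ∎

**Remark.** The failure of Suslin's map to be injective can be seen independently for $F=\mathbb Q(t)$. Specialization at $t=0$ maps $H_3(\mathrm{SL}_2(F))$ to $\mathcal P(\mathbb Q)/\text{torsion}$, on which $F^\times$ acts by signs. The image contains all multiples of 4 [HW, §6]. Composing with $[a]\mapsto(1-a)\wedge a$ gives a free abelian quotient of infinite rank inside $(\bigwedge^2\mathbb Q^\times)/\text{torsion}$. Its reduction modulo 2 is an infinite quotient with trivial action, whereas $K_3^{\rm ind}(\mathbb Q(t))=K_3^{\rm ind}(\mathbb Q)$ is finite.

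## 7. Arbitrary fields

Let $F$ be an infinite field and $\chi\ne1$ a character. Put $\mathcal M=\mathcal H(F)_\chi$. We use the following results of Hutchinson [H3, §2].

If $\chi(-1)=-1$, then $\mathcal M=0$, in agreement with Theorem C. Assume from now on that $\chi(-1)=1$. Then $\mathcal M$ is generated over $\mathbb Z[\frac12]$ by symbols $[x]$, for $x\in F$. With $C=[0]$, they satisfy
$$[1]=0,\qquad[x]+[1-x]=C,\qquad[x^{-1}]=-[x]\quad(x\ne0),$$
$$[x]=\chi(1-x)\,C\quad\text{if }\chi(x)=-1,\tag{6}$$
and, for $x,y\ne0,1$,
$$[x]-[y]+\chi(x)\Big[\frac yx\Big]-\chi(x^{-1}-1)\Big[\frac{1-x^{-1}}{1-y^{-1}}\Big]+\chi(1-x)\Big[\frac{1-x}{1-y}\Big]=0.\tag{7}$$

Call $(\chi(x),\chi(1-x))$ the *type* of $x\ne0,1$. By (6), the symbols of types $(-,+)$, $(-,-)$ and $(+,-)$ equal $C$, $-C$ and $0$ respectively.

Let $E$ be the set of elements of type $(-,+)$. If $\chi(x)=-1$, then exactly one of $x$ and $x^{-1}$ lies in $E$. Let $J$ be the additive group generated by all nonempty products of elements of $E$. It is an ideal of the subring $\mathbb Z[E]\subset F$.

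**Lemma 5.** *We have $[a+j]=[a]$ for all $a\in F$ and $j\in J$.*

*Proof.* Let $l\in E$ and put $t=1-l$, so that $[t]=0$. We first show that $[ta]=[a]$ for all $a$. This identity, and translation invariance by $l$, are due to Hutchinson [H3, §5].

The identity is clear for $a=0,1,1/t$. Otherwise put $r=(1-a)/(1-ta)$. Then
$$1-r=\frac{al}{1-ta},\qquad1-tr=\frac{l}{1-ta},$$
and (7) gives
$$[a]-[ta]=\chi(1-a)\big(\chi(a)[tr]-[r]\big).$$
If $\chi(r)=-1$, the right side vanishes by (6). If $\chi(r)=1$, then $a$ and $ta$ have the same type, so their symbols agree unless that type is $(+,+)$. In that last case $r$ and $tr$ have type $(+,-)$, and the right side again vanishes.

It follows that
$$[t-a]=[1-a/t]=C-[a/t]=C-[a]=[1-a].$$
Thus $l$ lies in the additive group
$$\Pi=\{j\in F:[a+j]=[a]\text{ for all }a\in F\}.$$
The group $\Pi$ is stable under multiplication by $t$, hence also under multiplication by $l=1-t$. Therefore $J\subset\Pi$. ∎

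### Proof of Theorem C(1)

Suppose that $1\notin J$. By Chevalley's extension theorem, some valuation ring of $F$ contains $\mathbb Z[E]$ and has $J$ inside its maximal ideal. If $\chi(x)=-1$, then $x$ or $x^{-1}$ lies in $E$, so $x$ is not a unit of this ring. Hence $\chi$ is trivial on its units, contrary to the hypothesis. (This is in the spirit of the construction of valuations from rigid elements [AEJ].)

So $1\in J$, and $C=[0]=[1]=0$ by Lemma 5. By (6), any $y$ with $[y]\ne0$ is nonzero and has $\chi(y)=1$.

Suppose that $[x]\ne0$. For every $l\in E$ we have $[x^{-1}-l]=-[x]\ne0$. Thus $\chi(x)=\chi(x^{-1}-l)=1$, so $\chi(1-lx)=1$ and $lx\in E$. It follows that $xJ\subset J$. Since $1\in J$, we get $x\in J$ and $[x]=[0]=0$, a contradiction. Hence $\mathcal M=0$. ∎

### Proof of Theorem C(2)

Suppose that $\chi$ factors through the value group of a valuation. Coarsen the valuation by dividing by the largest convex subgroup on which $\chi$ is trivial. Call the result $v$, with maximal ideal $\mathfrak m$ and residue field $k_v$. Then
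$$E=\{x\in\mathfrak m\setminus\{0\}:\chi(x)=-1\}.$$

Let $x\in\mathfrak m$ be nonzero with $\chi(x)=1$. The interval $[0,v(x)]$ generates a nonzero convex subgroup. So some $y$ satisfies $0<v(y)<v(x)$ and $\chi(y)=-1$. Then $x=y\cdot(x/y)$ is a product of two elements of $E$.

Thus $\mathfrak m=J$. A valuation ring is determined by its maximal ideal, so the coarsened ring depends only on $\chi$. It is therefore the largest valuation ring on whose units $\chi$ is trivial.

Hutchinson's specialization sequence [H3, Corollary 3.6] holds for arbitrary valuations. Taking its $\chi$-quotient shows that $\mathcal M$, modulo the submodule generated by the $[u]$ with $u\in1+\mathfrak m$, is $\mathcal P(k_v)[\frac12]$. These symbols vanish by Lemma 5. ∎

### Proof of Corollary D

The nontrivial valuations of a global field are its finite places. Their characters $\chi_v=(-1)^v$ are pairwise distinct.

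By [M], the kernel of $\kappa$ on $\mathcal H(F)$ is generated by the elements $(\langle a\rangle-1)z$. Each of these vanishes in $\mathcal H(F)_{\chi_v}$ for almost all $v$. So there is a map
$$\ker\kappa\to\bigoplus_v\mathcal H(F)_{\chi_v}.$$
By Theorem C it is an isomorphism on every $\chi$-quotient, and hence an isomorphism. Finally, $\mathcal P(\mathbb F_q)[\frac12]\cong(\mathbb Z/(q+1))[\frac12]$ by [H3, Corollary 2.3]. ∎

### The field ℂ(x)

Hutchinson [H3, Remark 1.3] asked whether, for $F=\mathbb C(x)$, the residue map $\ker\kappa\to\bigoplus_{a\in\mathbb P^1(\mathbb C)}\mathcal P(\mathbb C)$ is an isomorphism. It is not injective, even rationally.

Choose a valuation on $\mathbb C$ with value group $\mathbb Q$ and residue field $k_0$ of characteristic zero. Extend it to $F$ by setting $v(x)=\sqrt2$. Let $\chi$ record the parity of the coefficient of $\sqrt2$ in the value. Since $v$ has rank one, its ring is the one attached to $\chi$ by Theorem C. So $\mathcal H(F)_\chi=\mathcal P(k_0)[\frac12]$, which is not a torsion group. But $\chi$ is not the character of any point of $\mathbb P^1(\mathbb C)$, so the $\chi$-quotient of the target vanishes after inverting 2.
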